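\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\newcommand{\ot}{\otimes}
\newcommand{\YD}{{}_H\mathcal{YD}^H}
\newenvironment{proof}{{\it Proof.}}{\hfill $\square$ \vskip 4mm}
\numberwithin{equation}{section}

\begin{document}
\title{Pseudosymmetric braidings and Long dimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Panaite, Staic and Van Oystaeyen, a Hopf algebra with bijective antipode has a {\em pseudosymmetric} Yetter-Drinfeld category exactly when it is commutative and cocommutative. We give a simpler proof. A single evaluation of the pseudosymmetry relation shows that every Yetter-Drinfeld module is a {\em Long dimodule}, that is, its action and coaction commute. Commutativity and cocommutativity are then two special cases of the Yetter-Drinfeld compatibility condition.
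\end{abstract}

\section*{Introduction}

A {\em braiding} on a monoidal category, in the sense of Joyal and Street \cite{js}, interchanges the factors of a tensor product, and it is a {\em symmetry} if two successive interchanges give the identity. Hopf algebras produce braidings through their Yetter-Drinfeld categories $\YD$, but Pareigis observed in \cite{pareigis} that these are never symmetries unless $H=k$. Panaite, Staic and Van Oystaeyen introduced in \cite{psvo} the weaker notion of {\em pseudosymmetry}, which asks that the braid relation remain true when its middle crossing is reversed. Their main theorem says that the Hopf algebras with bijective antipode for which $\YD$ is pseudosymmetric are precisely the commutative and cocommutative ones.

Most of the work in this theorem lies in deducing the two properties of $H$ from pseudosymmetry. The proof in \cite{psvo} uses the two standard Yetter-Drinfeld structures on $H$: the module $A$, with regular action and adjoint coaction, and the module $B$, with adjoint action and regular coaction. The relation is first expanded on $A\ot B\ot A$, and a convolution argument extracts cocommutativity from the result. With the help of cocommutativity, the relation is then expanded on $A\ot B\ot B$, and a second cancellation of antipodes gives commutativity. Panaite and Staic extended the theorem to Yetter-Drinfeld-Long bimodules in \cite{ps}, where this direction is reduced to \cite{psvo}. Yan and Wang gave a direct proof of this direction in \cite[Theorem 3.4]{yw}, with the same two stages and the analogous two triples.

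Our aim is to replace both stages by one short computation. We evaluate the relation on $B\ot A\ot M$, where $M$ is {\em arbitrary}. With the factors in this order, the two adjoint structures occur only in the crossing $c_{B,A}$, which comes first on one side of the relation and last on the other. On the first side it is removed by inserting the unit of $H$, and on the second by applying the counit. The two remaining crossings give the action and the coaction of $M$, in the two possible orders. Thus pseudosymmetry says directly that these commute, which is the condition defining Long's dimodules \cite{long}. Once this is substituted into the Yetter-Drinfeld condition, one reads off $h_1\ot h_2=h_2\ot h_1$ and $hg=gh$. No adjoint structure is ever expanded in this argument, and neither property of $H$ is needed to prove the other.

The modules $A$ and $B$, and the device of testing an identity with the unit and the counit, are taken from \cite{psvo} (compare \cite{pareigis} for symmetries). For the easy direction we follow \cite{psvo}. It combines the well-known fact that Yetter-Drinfeld modules over a commutative and cocommutative Hopf algebra are Long dimodules with a computation close to the one by which Militaru \cite{militaru} solved the equation $R^{12}R^{23}=R^{23}R^{12}$. What we add is the direct passage from pseudosymmetry to the Long condition, which makes both steps of that easy argument reversible. All steps are proved below, and no result of \cite{psvo} is assumed.

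\section{Preliminaries}

Throughout, $k$ is a field and $H$ is a Hopf algebra over $k$, of any dimension, with counit $\varepsilon$ and bijective antipode $S$. We write $\Delta(h)=h_1\ot h_2$ for the comultiplication, $h\cdot m$ for a left action and $\rho(m)=m_{(0)}\ot m_{(1)}$ for a right coaction. General background may be found in \cite{kassel}.

\begin{definition} (\cite{psvo})
A braiding $c$ is {\bf pseudosymmetric} if any three objects $X,Y,Z$ satisfy
\begin{multline}\label{ps}
(c_{Y,Z}\ot id_X)\circ(id_Y\ot c_{Z,X}^{-1})\circ(c_{X,Y}\ot id_Z)\\
=(id_Z\ot c_{X,Y})\circ(c_{Z,X}^{-1}\ot id_Y)\circ(id_X\ot c_{Y,Z}).
\end{multline}
\end{definition}

\begin{definition} (\cite{yetter}, \cite{long}, \cite{militaru})
Let $M$ be both a left $H$-module and a right $H$-comodule. It is a {\bf Yetter-Drinfeld module} if, for all $h\in H$ and $m\in M$,
\begin{equation}\label{yd}
\rho(h\cdot m)=h_2\cdot m_{(0)}\ot h_3m_{(1)}S^{-1}(h_1),
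\end{equation}
and a {\bf Long dimodule} if, for all $h\in H$ and $m\in M$,
\begin{equation}\label{long}
\rho(h\cdot m)=h\cdot m_{(0)}\ot m_{(1)}.
\end{equation}
\end{definition}

Since $S^{-1}(h_2)h_1=\varepsilon(h)1$, condition (\ref{yd}) gives its usual antipode-free form
\begin{equation}\label{yd2}
h_1\cdot m_{(0)}\ot h_2m_{(1)}=(h_2\cdot m)_{(0)}\ot(h_2\cdot m)_{(1)}h_1.
\end{equation}
From now on, $c$ is the canonical braiding of the category $\YD$ of Yetter-Drinfeld modules:
\begin{equation}\label{braiding}
c_{M,N}(m\ot n)=n_{(0)}\ot n_{(1)}\cdot m,\qquad
c_{M,N}^{-1}(n\ot m)=S(n_{(1)})\cdot m\ot n_{(0)}.
\end{equation}

\begin{example}{\em
The two standard objects $A,B\in\YD$ (called $H_1,H_2$ in \cite{psvo}) have underlying space $H$ and the structures
\begin{align*}
A:&\quad h\cdot a=ha, & \rho(a)&=a_2\ot a_3S^{-1}(a_1),\\
B:&\quad h\cdot b=h_2bS^{-1}(h_1), & \rho(b)&=b_1\ot b_2.
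\end{align*}
The axioms hold because $S^{-1}$ reverses products and coproducts. About the coaction of $A$ and the action of $B$ we need only the evident formulae
\begin{equation}\label{AB}
\rho(1)=1\ot 1\quad\mbox{in }A,\qquad\quad
\varepsilon(h\cdot b)=\varepsilon(h)\varepsilon(b)\quad\mbox{in }B.
\end{equation}}
\end{example}

\section{Long dimodules and pseudosymmetric braidings}

We begin by translating pseudosymmetry into a condition on one module at a time.

\begin{proposition}\label{key}
The braiding $c$ is pseudosymmetric if and only if every object of $\YD$ is a Long dimodule.
\end{proposition}
\begin{proof}
Suppose that $X,Y,Z\in\YD$ satisfy (\ref{long}). Following $x\ot y\ot z$ through the three maps on the left of (\ref{ps}), and then through the three on the right, we find
\begin{align*}
x\ot y\ot z&\mapsto y_{(0)}\ot y_{(1)}\cdot x\ot z
\mapsto y_{(0)}\ot S(x_{(1)})\cdot z\ot y_{(1)}\cdot x_{(0)}\mapsto w,\\
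x\ot y\ot z&\mapsto x\ot z_{(0)}\ot z_{(1)}\cdot y
\mapsto S(x_{(1)})\cdot z_{(0)}\ot x_{(0)}\ot z_{(1)}\cdot y\mapsto w,
\end{align*}
where in both cases $w=S(x_{(1)})\cdot z_{(0)}\ot z_{(1)}\cdot y_{(0)}\ot y_{(1)}\cdot x_{(0)}$. So (\ref{ps}) holds.

For the converse, let $M\in\YD$, $m\in M$ and $h\in H$. Take $(X,Y,Z)=(B,A,M)$ and follow $h\ot 1\ot m$ through the two sides of (\ref{ps}). Using (\ref{braiding}) and $\rho(1)=1\ot 1$, we find
\begin{align*}
h\ot 1\ot m&\mapsto 1\ot h\ot m\mapsto 1\ot S(h_2)\cdot m\ot h_1\\
&\mapsto \rho(S(h_2)\cdot m)\ot h_1,\\[1mm]
h\ot 1\ot m&\mapsto h\ot m_{(0)}\ot m_{(1)}\mapsto S(h_2)\cdot m_{(0)}\ot h_1\ot m_{(1)}\\
&\mapsto S(h_2)\cdot m_{(0)}\ot c_{B,A}(h_1\ot m_{(1)}).
\end{align*}
If $c$ is pseudosymmetric, the two results agree. Apply $\varepsilon$ to their last tensor factor. By (\ref{AB}) we have $(id\ot\varepsilon)c_{B,A}(b\ot a)=a_{(0)}\varepsilon(a_{(1)}\cdot b)=\varepsilon(b)a$, so what remains is
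\[
\rho(S(h)\cdot m)=S(h)\cdot m_{(0)}\ot m_{(1)}.
\]
As $S$ is surjective, this is (\ref{long}).
\end{proof}

\begin{theorem}\label{main} (\cite[Theorem 3.7]{psvo})
Let $H$ be a Hopf algebra with bijective antipode. For the canonical braiding of $\YD$ to be pseudosymmetric, it is necessary and sufficient that $H$ be both commutative and cocommutative.
\end{theorem}
\begin{proof}
If $H$ is commutative and cocommutative, the right hand side of (\ref{yd}) equals $h_1\cdot m_{(0)}\ot h_3S^{-1}(h_2)m_{(1)}=h\cdot m_{(0)}\ot m_{(1)}$. Hence $c$ is pseudosymmetric by Proposition \ref{key}.

If $c$ is pseudosymmetric, Proposition \ref{key} lets us substitute (\ref{long}) into (\ref{yd2}). In every Yetter-Drinfeld module we then have
\[
h_1\cdot m_{(0)}\ot h_2m_{(1)}=h_2\cdot m_{(0)}\ot m_{(1)}h_1.
\]
Now use (\ref{AB}). For $m=1\in A$ this identity reads $h_1\ot h_2=h_2\ot h_1$. For $m=g\in B$, after applying $\varepsilon\ot id$, it reads $hg=gh$.
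\end{proof}

\begin{remark}{\em
The argument applies to each object separately. If (\ref{ps}) holds for the single triple $(B,A,M)$, then $M$ is a Long dimodule. In particular, the triple $(B,A,A)$ alone forces $H$ to be cocommutative, and the triple $(B,A,B)$ alone forces it to be commutative.}
\end{remark}

\end{document}
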